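\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title[Pathwise McKean--Vlasov theory from one estimate]{Pathwise McKean--Vlasov theory\\ from one ODE estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

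\begin{document}

\begin{abstract}
Coghi, Deuschel, Friz and Maurelli proved that a McKean--Vlasov equation with Lipschitz drift and arbitrary continuous additive noise is well posed, and that the law of the solution is a Lipschitz function of the law of the input. We derive their theorem in full from one estimate for an ordinary differential equation. Because the noise cancels in differences, the mean field problem is a contraction for the uniform distance between solution maps, even for unbounded drifts. The proof needs no Gronwall lemma, no optimal plans, and no completeness theorem for measures or random variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a random point of $\R^d$ and $W$ a random element of $C_T:=C([0,T],\R^d)$, both defined on a probability space $(\Omega,\mathcal A,\mathbb P)$. This note concerns the \emph{generalized} McKean--Vlasov equation
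\begin{equation}\label{eq:mkv}
\left\{
\begin{array}{l}
dX_t=b(t,X_t,\cL(X_t))\,dt+dW_t\\
X_0=\zeta,
\end{array}
\right.
\end{equation}
where $\cL$ stands for the law. The pair $(\zeta,W)$ is called the input. It is required only to have a finite $p$-th moment, and the equation is read path by path.

Coghi, Deuschel, Friz and Maurelli \cite[Theorem 7]{CDFM} showed that, for Lipschitz $b$, the equation has a unique solution and the map $\cL(\zeta,W)\mapsto\cL(X)$ is Lipschitz in the $p$-Wasserstein distance. Their mean field limits and large deviation principles rest on this theorem. Our purpose is to give it a simpler proof. Earlier arguments differ mainly in where they look for a fixed point.

\medskip
{\bf Laws:} The proof in \cite{CDFM} follows Sznitman \cite{Szn} in freezing the law in the drift. Separate Gronwall arguments control the moments, the dependence on the input and the dependence on the frozen law. A high iterate of the resulting map is then shown to contract the Wasserstein space over $C_T$, whose completeness is needed, and a fixed point theorem with parameters concludes. Bailleul and Moench \cite[Section 2]{BM} take the same route for stochastic PDEs.

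\medskip
{\bf Random variables:} The simplest proof we know of is due to Galeati, Harang and Mayorcas \cite[Section 2]{GHM}. It consists of three arguments. A contraction in the Bochner space $L^p(\Omega;C_T)$, with an exponential weight in time, gives existence and uniqueness. Minkowski's integral inequality and Gronwall's lemma give stability on a fixed probability space. Finally, well-posedness of the frozen equation and its continuity in the noise show that $\cL(X)$ is determined by the law of the input, so that inputs can be coupled.

\medskip
{\bf Solution maps:} Tanaka \cite[Section 2]{Tan} takes as unknown the map from inputs to paths; see also \cite[Section 2.1]{CDFM}. Chaintron and Diez \cite[Theorem 3.1]{CD} construct this map by an iterated contraction among bounded perturbations of the noise, and obtain its regularity from Gronwall's lemma. These constructions assume a bounded drift. For equations without noise, Golse \cite[Section 1.3]{Gol} treats unbounded drifts by Picard iteration among maps of linear growth.

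\subsection*{Main ideas}
Let $S^\mu$ be the map that sends an input to the solution of the equation with frozen law $\mu$, and let $\nu$ be the law of the input. The map iterated in \cite{CDFM} is the composition of
\[
\mu\longmapsto S^\mu\qquad\text{and}\qquad F\longmapsto F_\#\nu .
\]
We compose them in the opposite order. Since the noise is additive, $S^\mu(a)-S^{\mu'}(a)$ is bounded \emph{uniformly in the input $a$}, whether or not $b$ is bounded. With a weight in time, the first map above is $\frac12$-Lipschitz into the uniform distance, and the second is trivially $1$-Lipschitz out of it. So $F\mapsto S^{F_\#\nu}$ is a contraction on a translate of a space of bounded continuous functions. Stability follows by taking the $L^p$ norm of the same estimate along a coupling.

Thus, of the three arguments in \cite{GHM}, only the study of the frozen equation remains, and that equation is needed anyway to state the theorem. The two estimates for random variables are replaced by one-line consequences of it. The price is the Lipschitz constant $3e^{3LT}$, where \cite{GHM} has $e^{2LT}$.

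The ingredients are classical. The weight is Bielecki's \cite{Bie}, used for this equation in \cite{GHM}; the unknown is Tanaka's; and stability by coupling goes back to Dobrushin \cite{Dob}. What we add is their arrangement, in particular the use of bounded perturbations of a frozen solution map in place of bounded perturbations of the noise.

\subsection*{Main results}
We prove all four assertions of \cite[Theorem 7]{CDFM}, as well as the version for joint laws stated in the introduction of that paper.

\begin{theorem*}[see Theorem \ref{thm:main}]
Let $p\in[1,\infty)$ and let $b$ be $L$-Lipschitz in the sense of Assumption \ref{ass}. Each input with finite $p$-th moment gives rise to exactly one solution of \eqref{eq:mkv}. Any two such inputs and their solutions satisfy
\[
\cW_p\big(\cL(\zeta,W,X),\cL(\zeta',W',X')\big)\le(1+3e^{3LT})\,\cW_p\big(\cL(\zeta,W),\cL(\zeta',W')\big).
\]
\end{theorem*}

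Uniqueness holds among all solutions, with no a priori moment condition on $\|X\|_\infty$. The same proof also covers inputs without moments (Proposition \ref{prop:weak}).

\subsection*{Structure of the paper}
The whole proof is in Section \ref{sec:main}: it consists of Lemma \ref{lem} and the three steps after Theorem \ref{thm:main}. Section \ref{sec:weak} and Section \ref{sec:particles} record consequences for the weak topology and for particle systems.

\subsection{Notation}
Fix $T>0$ and $p\in[1,\infty)$. The supremum norm on $C_T$ is $\|\cdot\|_\infty$. The space of inputs is $H:=\R^d\times C_T$, with norm $|a|:=|x_0|+\|\gamma\|_\infty$ for $a=(x_0,\gamma)$. The space $H\times C_T$ also carries the sum norm; other product norms only change the constants.

For a separable Banach space $E$, let $\cP_p(E)$ be the set of Borel probability measures on $E$ with finite $p$-th moment. A \emph{coupling} of $\mu,\mu'\in\cP_p(E)$ is a pair of random variables $U,U'$ on one probability space, with laws $\mu,\mu'$. The Wasserstein distance $\cW_p(\mu,\mu')$ is the infimum of $(\E\|U-U'\|_E^p)^{1/p}$ over all couplings. We write $F_\#\nu$ for the image of $\nu$ under $F$, and $\mu_t$ for the marginal at time $t$ of a measure $\mu$ on $C_T$. The Dirac mass at the origin of any vector space is $\delta_0$.

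\section{The main result}\label{sec:main}

We use the following notion of solution and the following hypothesis on the drift $b:[0,T]\times\R^d\times\cP_p(\R^d)\to\R^d$.

\begin{definition}
A random variable $X:\Omega\to C_T$ \emph{solves} \eqref{eq:mkv} if $\cL(X_s)\in\cP_p(\R^d)$ for almost every $s$, so that the drift is defined, and if almost surely
\begin{equation}\label{eq:sol}
X_t=\zeta+W_t+\int_0^t b(s,X_s,\cL(X_s))\,ds\qquad\text{for all }t\in[0,T],
\end{equation}
the integral being a Lebesgue integral.
\end{definition}

\begin{assumption}\label{ass}
The function $b$ is Borel, $\int_0^T|b(t,0,\delta_0)|\,dt<\infty$, and for some $L>0$ and all values of the arguments,
\[
|b(t,x,\mu)-b(t,x',\mu')|\le L\big(|x-x'|+\cW_p(\mu,\mu')\big).
\]
\end{assumption}

\begin{remark}
The Lipschitz condition of \cite{CDFM}, with constant $K_b$, implies ours with $L=K_b^{1/p}$. The integrability of $b(\cdot,0,\delta_0)$ is implicit there. It is no restriction: the integrand in \eqref{eq:ode} below differs from $b(s,0,\delta_0)$ by a bounded function, so without it that equation is meaningless for all data.
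\end{remark}

For $x\in C_T$ and $\mu,\mu'\in\cP_p(C_T)$, put
\[
\|x\|_*:=\sup_{t\le T}e^{-3Lt}|x_t|,\qquad
\Delta(\mu,\mu'):=\sup_{t\le T}e^{-3Lt}\,\cW_p(\mu_t,\mu'_t).
\]
Then $\|x\|_*\le\|x\|_\infty\le e^{3LT}\|x\|_*$. If $(X,X')$ couples $\mu$ and $\mu'$, then $(X_t,X'_t)$ couples $\mu_t$ and $\mu'_t$, and therefore
\begin{equation}\label{eq:coupling}
\Delta(\mu,\mu')\le\big(\E\|X-X'\|_*^p\big)^{1/p}<\infty .
\end{equation}
The only estimate of the paper concerns the equation with frozen law.

\begin{lemma}\label{lem}
Let Assumption \ref{ass} hold. For $\mu\in\cP_p(C_T)$ and $a=(x_0,\gamma)\in H$, the equation
\begin{equation}\label{eq:ode}
x_t=x_0+\gamma_t+\int_0^t b(s,x_s,\mu_s)\,ds,\qquad t\in[0,T],
\end{equation}
has exactly one solution $S^\mu(a)\in C_T$. For all $a,a'\in H$ and $\mu,\mu'\in\cP_p(C_T)$,
\begin{equation}\label{eq:key}
\|S^\mu(a)-S^{\mu'}(a')\|_*\le\tfrac32|a-a'|+\tfrac12\Delta(\mu,\mu').
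\end{equation}
\end{lemma}

\begin{proof}
For $x\in C_T$, let $R(a,\mu,x)$ be the path on the right-hand side of \eqref{eq:ode}. It lies in $C_T$: the curve $s\mapsto\mu_s$ is $\cW_p$-continuous by dominated convergence, so the integrand is Borel and is bounded by $|b(s,0,\delta_0)|$ plus a constant. By Assumption \ref{ass},
\[
|b(s,x_s,\mu_s)-b(s,x'_s,\mu'_s)|\le Le^{3Ls}\big(\|x-x'\|_*+\Delta(\mu,\mu')\big).
\]
Since $\int_0^tLe^{3Ls}\,ds\le\frac13e^{3Lt}$, it follows that
\begin{equation}\label{eq:R}
\|R(a,\mu,x)-R(a',\mu',x')\|_*\le|a-a'|+\tfrac13\|x-x'\|_*+\tfrac13\Delta(\mu,\mu').
\end{equation}
Hence $R(a,\mu,\cdot)$ is a contraction of $(C_T,\|\cdot\|_*)$, and it has a unique fixed point $S^\mu(a)$. Inserting $x=S^\mu(a)$ and $x'=S^{\mu'}(a')$ in \eqref{eq:R} gives \eqref{eq:key}.
\end{proof}

In particular $S^\mu:H\to C_T$ is Lipschitz, so we may define, as in \cite{CDFM},
\[
\Phi:\cP_p(H)\times\cP_p(C_T)\to\cP_p(C_T),\qquad \Phi(\nu,\mu):=(S^\mu)_\#\nu .
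\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and set $C:=3e^{3LT}$.
\begin{enumerate}[label=(\roman*)]
\item For each $\nu\in\cP_p(H)$, the map $\Phi(\nu,\cdot)$ has exactly one fixed point $\Psi(\nu)$.
\item The map $\Psi:\cP_p(H)\to\cP_p(C_T)$ is $C$-Lipschitz for $\cW_p$.
\item Let $(\zeta,W)$ be an input with law $\nu\in\cP_p(H)$, on any probability space. Then $X=S^{\Psi(\nu)}(\zeta,W)$ solves \eqref{eq:mkv} and has law $\Psi(\nu)$. Every solution equals $X$ almost surely.
\item Let $X,X'$ be the solutions for inputs $(\zeta,W)$, $(\zeta',W')$ with laws $\nu,\nu'\in\cP_p(H)$, possibly on different probability spaces. Then
\begin{align*}
\cW_p\big(\cL(X),\cL(X')\big)&\le C\,\cW_p(\nu,\nu'),\\
\cW_p\big(\cL(\zeta,W,X),\cL(\zeta',W',X')\big)&\le(1+C)\,\cW_p(\nu,\nu').
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: proof of (i).} For maps $F,G:H\to C_T$, let
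\[
D(F,G):=\sup_{a\in H}\|F(a)-G(a)\|_* ,
\]
and let $\cF$ be the set of continuous $F$ with $D(F,S^{\delta_0})<\infty$. This is a translate of the space of bounded continuous maps $H\to C_T$, so $(\cF,D)$ is complete. By \eqref{eq:key}, every $S^\mu$ belongs to $\cF$. Every $F\in\cF$ grows at most linearly, as $S^{\delta_0}$ does, so $F_\#\nu\in\cP_p(C_T)$. For $F,G\in\cF$, we apply \eqref{eq:key} with $a=a'$, and then \eqref{eq:coupling} to the pair $(F,G)$ on the probability space $(H,\nu)$:
\[
D\big(S^{F_\#\nu},S^{G_\#\nu}\big)\le\tfrac12\Delta(F_\#\nu,G_\#\nu)\le\tfrac12D(F,G).
\]
Hence exactly one $F\in\cF$ satisfies $F=S^{F_\#\nu}$, and $F_\#\nu$ is then a fixed point of $\Phi(\nu,\cdot)$. Conversely, if $\mu=(S^\mu)_\#\nu$, then $G:=S^\mu$ satisfies $G=S^{G_\#\nu}$. So $G=F$ and $\mu=F_\#\nu$.

\smallskip
\emph{Step 2: proof of (iii).} Write $A=(\zeta,W)$. The random path $S^{\Psi(\nu)}(A)$ has law $\Psi(\nu)$ by (i), so it is a solution.

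Now let $X$ be any solution, and subtract the identities \eqref{eq:sol} at two points $\omega,\omega'$ where they hold. The measure argument is the same in both, so the computation leading to \eqref{eq:R} gives
\[
\|X(\omega)-X(\omega')\|_*\le|A(\omega)-A(\omega')|+\tfrac13\|X(\omega)-X(\omega')\|_* .
\]
Keeping $\omega'$ fixed, we see that $\mu:=\cL(X)$ lies in $\cP_p(C_T)$. By uniqueness in Lemma \ref{lem}, $X=S^\mu(A)$ almost surely. Taking laws gives $\mu=\Phi(\nu,\mu)$, that is, $\mu=\Psi(\nu)$.

\smallskip
\emph{Step 3: proof of (ii) and (iv).} Take any coupling $(A,A')$ of $\nu$ and $\nu'$, and put
\[
Y:=S^{\Psi(\nu)}(A),\qquad Y':=S^{\Psi(\nu')}(A'),\qquad r:=\big(\E\|Y-Y'\|_*^p\big)^{1/p}.
\]
The pair $(Y,Y')$ couples $\Psi(\nu)$ and $\Psi(\nu')$, so $\Delta(\Psi(\nu),\Psi(\nu'))\le r<\infty$ by \eqref{eq:coupling}. Taking $L^p$ norms in \eqref{eq:key} yields
\begin{equation}\label{eq:r}
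r\le\tfrac32\big(\E|A-A'|^p\big)^{1/p}+\tfrac12r,\qquad\text{hence}\qquad r\le3\big(\E|A-A'|^p\big)^{1/p}.
\end{equation}
Thus $(\E\|Y-Y'\|_\infty^p)^{1/p}\le C(\E|A-A'|^p)^{1/p}$. By (iii), $(A,Y)$ has the law of $(\zeta,W,X)$ and $(A',Y')$ has the law of $(\zeta',W',X')$. Taking the infimum over $(A,A')$ proves (ii) and both inequalities in (iv).
\end{proof}

\begin{remark}
Step 3 also shows that $\Delta(\Psi(\nu),\Psi(\nu'))\le3\,\cW_p(\nu,\nu')$. Inserting this in \eqref{eq:key} gives a bound valid for \emph{all} $a,a'\in H$:
\begin{equation}\label{eq:pathwise}
\|S^{\Psi(\nu)}(a)-S^{\Psi(\nu')}(a')\|_\infty\le\tfrac C2\big(|a-a'|+\cW_p(\nu,\nu')\big).
\end{equation}
\end{remark}

\subsection{Weak continuity}\label{sec:weak}

The space $\cF$ and its distance do not involve $p$, and the proof extends to inputs without moments. Let $\cP_0(E)$ be the set of all Borel probability measures on $E$. Let $\cW_0$ be the infimum of $\E[1\wedge\|U-U'\|_E]$ over couplings; this distance metrizes weak convergence \cite[Corollary 6.13]{Vil}.

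\begin{proposition}\label{prop:weak}
Theorem \ref{thm:main} remains true with $\cP_0$ and $\cW_0$ in place of $\cP_p$ and $\cW_p$, in both hypothesis and conclusion.
\end{proposition}

\begin{proof}
Define $\Delta$ using $\cW_0$. Since $c(1\wedge u)\le1\wedge cu$ for $0\le c\le1$ and $u\ge0$, inequality \eqref{eq:coupling} becomes $\Delta(\mu,\mu')\le\E[1\wedge\|X-X'\|_*]$. Lemma \ref{lem} and Steps 1 and 2 are unchanged, except that there are no moments to check. In Step 3 take $r:=\E[1\wedge\|Y-Y'\|_*]$. The function $u\mapsto1\wedge u$ is subadditive, and $1\wedge cu\le c(1\wedge u)$ for $c\ge1$. So \eqref{eq:key} gives $r\le\frac32\E[1\wedge|A-A'|]+\frac12r$, which replaces \eqref{eq:r}. Hence $\E[1\wedge\|Y-Y'\|_\infty]\le C\,\E[1\wedge|A-A'|]$, and we conclude as before.
\end{proof}

The bounded Lipschitz distance is at most $2\cW_0$. For drifts that are Lipschitz with respect to that distance, we therefore recover the weak continuity of $\Psi$, proved by a separate tightness argument in \cite[Section 2.1]{CDFM}. Here $b$ need not be bounded.

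\section{Application to particle approximation}\label{sec:particles}

Given $a^i=(\zeta^i,W^i)\in H$ for $i=1,\dots,N$, consider the system
\begin{equation}\label{eq:particles}
X^i_t=\zeta^i+W^i_t+\int_0^t b\Big(s,X^i_s,\frac1N\sum_{j=1}^N\delta_{X^j_s}\Big)\,ds,\qquad i=1,\dots,N.
\end{equation}
The first bound below is the mean field estimate of \cite[Section 3.1]{CDFM}. For bounded drifts, a bound like the second is in \cite[Corollary 3.2]{CD}.

\begin{corollary}
Let Assumption \ref{ass} hold and put $\nu^N:=\frac1N\sum_{i=1}^N\delta_{a^i}$. The system \eqref{eq:particles} has a unique solution in $(C_T)^N$, and for every $\nu\in\cP_p(H)$,
\begin{align*}
\cW_p\Big(\frac1N\sum_{i=1}^N\delta_{X^i},\Psi(\nu)\Big)&\le C\,\cW_p(\nu^N,\nu),\\
\max_{i\le N}\|X^i-S^{\Psi(\nu)}(a^i)\|_\infty&\le\tfrac C2\,\cW_p(\nu^N,\nu).
\end{align*}
\end{corollary}

\begin{proof}
Following Tanaka \cite{Tan}, view \eqref{eq:particles} as equation \eqref{eq:mkv} on $\{1,\dots,N\}$ with the uniform measure and the input $i\mapsto a^i$. By Theorem \ref{thm:main}(iii), its unique solution is $X^i=S^{\Psi(\nu^N)}(a^i)$, with empirical measure $\Psi(\nu^N)$. The two bounds are Theorem \ref{thm:main}(ii) and \eqref{eq:pathwise}.
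\end{proof}

The corollary is deterministic, so it applies to each realization of any random family of inputs.

\end{document}
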